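\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\SA}{\mathcal{S}_A}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}

\title{Projections of martingale transforms on manifolds:\\ a short proof of the sharp $L^p$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short analytic proof of the theorem of Ba\~nuelos and Baudoin on the $L^p$ norms of projections of martingale transforms associated with Schr\"odinger operators on manifolds. It consists of a calculus lemma in two variables and an integration by parts, and it yields the constant $p^*-1$ for every non-positive potential. The sharpness of this constant is also proved in full.
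\end{abstract}

\tableofcontents

\section{Introduction}

Burkholder's sharp inequality for martingale transforms \cite{Bur} is the usual source of the constant $p^*-1$ in estimates for singular integrals. Ba\~nuelos and Baudoin \cite{BanBau} used it to bound a large class of operators on manifolds, among them second order Riesz transforms and multipliers of Laplace transform type. Their proof writes these operators as conditional expectations of stochastic integrals. It relies on a non-explosive diffusion started from a possibly infinite measure, on the formulas of It\^o and Feynman--Kac, and on the continuous-time form of Burkholder's inequality. A potential calls for a further martingale inequality, whose sharp form was found later by Ba\~nuelos and Os\k{e}kowski \cite{BanOse1}. The aim of this note is to prove the theorem, with the sharp constant, without any of these tools.

We keep the setting of \cite{BanBau}. Thus $\M$ is a smooth manifold with a smooth measure $\mu$, the vector fields $X_1,\dots,X_d$ are locally Lipschitz with formal adjoints $X_i^*$, and $V\le 0$ is a smooth function. The operator
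\[
L=-\frac12\sum_{i=1}^d X_i^*X_i+V
\]
is assumed to be essentially self-adjoint on $C_0^\infty(\M)$. Its closure is again denoted by $L$, and $P_t=e^{tL}$. Let $A(t,x)=(A_{ij}(t,x))$ be a bounded measurable real $d\times d$ matrix function on $[0,\infty)\times\M$, and let $\|A\|$ be the supremum of its Euclidean operator norms. The operator to be estimated is
\[
\SA f=\sum_{i,j=1}^d\int_0^\infty P_tX_i^*A_{ij}(t)X_jP_tf\,dt .
\]
As in \cite{BanBau}, the integral is understood weakly: for $f,g\in C_0^\infty(\M)$,
\begin{equation}\label{weak}
\int_\M(\SA f)\,g\,d\mu=\sum_{i,j=1}^d\int_0^\infty\!\!\int_\M A_{ij}(t)\,(X_jP_tf)(X_iP_tg)\,d\mu\,dt .
\end{equation}
The proof will show that the right-hand side converges absolutely.

\begin{remark}
We work with real-valued functions. The bound below passes to complex $f$ with the same constant: apply it to $\operatorname{Re}(e^{i\theta}f)$ and average the $p$-th powers over $\theta$.
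\end{remark}

Throughout, $1<p<\infty$, $q=p/(p-1)$ and $p^*=\max\{p,q\}$.

\begin{theorem}\label{main}
For every potential $V\le0$, the operator $\SA$ extends to $L^p_\mu(\M)$ and
\begin{equation}\label{bound}
\|\SA f\|_p\le(p^*-1)\,\|A\|\,\|f\|_p .
\end{equation}
The constant is sharp, already for $V\equiv0$: on the flat torus $\T^2$, with $A=\operatorname{diag}(-1,1)$, the norm of $\SA$ equals $p^*-1$.
\end{theorem}

This contains all of \cite[Theorem 1.1]{BanBau}, where the constant for $V\not\equiv0$ is a larger $C_p$. The improvement to $p^*-1$ is due to \cite{BanOse1}.

We follow the heat flow method of Petermichl and Volberg \cite{PetVol} and Nazarov and Volberg \cite{NazVol}, in the form used by Carbonaro and Dragi\v{c}evi\'c \cite{CarDra}: one differentiates $\int B(P_tf,P_tg)\,d\mu$ for a suitable Bellman function $B$. The difficulty lies in producing $B$. In \cite{NazVol} its existence is deduced from Burkholder's theorem. Dragi\v{c}evi\'c and Volberg \cite{DraVol} treat potentials with the explicit function of Nazarov and Treil \cite{NazTre}, which loses the sharp constant. A sharp function of four variables was computed in \cite{BanOse2}. The closest work is that of Ba\~nuelos, Ga{\l}\k{a}zka and Os\k{e}kowski \cite{BGO}, who found a sharp function of two variables and used it to reprove the martingale inequality. The recent account \cite{BanOse3} regards this dual route as more technical than Burkholder's own.

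The simplification offered here comes from the single formula
\begin{equation}\label{defb}
b(x,y)=p\,\max_{s\ge0}\,\bigl(s^{p-1}x+sy-s^p\bigr)-xy,\qquad x,y>0,\quad p\ge2 .
\end{equation}
We do not claim that $b$ differs essentially from the function of \cite{BGO}. The point is that, in this form, each property we need takes a few lines. There is no gluing of pieces and no mollification, and the potential needs no separate argument.

In \S2 we establish the properties of $b$. Theorem \ref{main} is proved in \S3, and \S4 gives an application to spectral multipliers.

\section{The Bellman function}

For a smooth function $\Phi$ of two variables we write
\[
\Phi''[h,k]=\Phi_{11}h^2+2\Phi_{12}hk+\Phi_{22}k^2 .
\]

\begin{lemma}\label{bellman}
Let $p\ge2$ and $\e>0$. There are a smooth function $B\ge0$ on $\R^2$ with $B(0,0)=0$, and a function $\tau>0$ on $\R^2$, such that at every point $(u,v)$ and for all $h,k\in\R$,
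\begin{align}
B&\le(p-1)\Bigl(\tfrac1p(u^2+\e^2)^{p/2}+\tfrac1q(v^2+\e^2)^{q/2}\Bigr),\label{size}\\
uB_u+vB_v&\ge\tau u^2+v^2/\tau,\label{first}\\
B''[h,k]&\ge\tau h^2+k^2/\tau.\label{second}
\end{align}
\end{lemma}

\begin{proof}
We first study the function \eqref{defb}. The $s$-derivative of $s^{p-1}x+sy-s^p$ is $s^{p-2}\psi(s)$, where
\[
\psi(s)=(p-1)x+ys^{2-p}-ps .
\]
Now $\psi'<0$, and $\psi$ is positive near $0$ and negative near $\infty$. So the maximum is attained at the unique zero $s=s(x,y)$ of $\psi$, which is smooth by the implicit function theorem. With $\tau=(p-1)s^{p-2}$, the equation $\psi(s)=0$ reads
\begin{equation}\label{crit}
ps^{p-1}=\tau x+y .
\end{equation}

\emph{First derivatives.} Since $s$ is a critical point,
\begin{equation}\label{grad}
b_x=ps^{p-1}-y=\tau x,\qquad b_y=ps-x=(p-2)x+ys^{2-p}\ge y/\tau .
\end{equation}

\emph{Second derivatives.} Differentiating \eqref{crit} gives
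\[
p\tau\,ds=\kappa\,(\tau\,dx+dy),\qquad \kappa=\frac{ps}{ps-(p-2)x}.
\]
Here $\kappa\ge1$, because $\psi(s)=0$ forces $ps>(p-1)x$. By \eqref{grad} we have $db_x=p\tau\,ds-dy$ and $db_y=p\,ds-dx$. Hence
\begin{equation}\label{hess}
b''[h,k]=\frac{\kappa}{\tau}(\tau h+k)^2-2hk\ \ge\ \tau h^2+k^2/\tau .
\end{equation}

\emph{Size.} We claim that
\begin{equation}\label{young}
0\le b(x,y)\le(p-1)\Bigl(\frac{x^p}{p}+\frac{y^q}{q}\Bigr).
\end{equation}
Testing the maximum in \eqref{defb} with $s=x$ gives $b\ge(p-1)xy\ge0$. For the upper bound, fix $y$ and let $x_0=y^{1/(p-1)}$. Since $\psi(x)=yx^{2-p}-x$, the difference $s-x$ has the sign of $x_0-x$. By \eqref{grad},
\[
\partial_x\Bigl(b-\frac{p-1}{p}\,x^p\Bigr)=(p-1)\,x\,(s^{p-2}-x^{p-2}),
\]
so $b-\frac{p-1}{p}x^p$ is largest at $x=x_0$. There $s=x_0$ and $b=(p-1)x_0^p=(p-1)y^q$, so \eqref{young} holds with equality at $x_0$. This proves the claim.

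\emph{Passage to the plane.} Put $x=\sqrt{u^2+\e^2}$, $y=\sqrt{v^2+\e^2}$ and
\[
B(u,v)=b(x,y)-b(\e,\e),
\]
and evaluate $\tau$ at $(x,y)$. Then $B$ is smooth and $B(0,0)=0$. By \eqref{grad}, $b$ increases in each variable, so $B\ge0$. Inequality \eqref{size} follows from \eqref{young}. Inequality \eqref{first} follows from \eqref{grad}, since $uB_u=u^2b_x/x$ and $vB_v=v^2b_y/y$.

Finally, as a function of $u$, $x$ satisfies $x''>0$ and $x'^2+xx''=(x^2/2)''=1$. The same is true of $y$ as a function of $v$. So \eqref{grad} and \eqref{hess} give
\begin{align*}
B''[h,k]&=b''[x'h,y'k]+b_x\,x''h^2+b_y\,y''k^2\\
&\ge\tau(x'^2+xx'')h^2+(y'^2+yy'')k^2/\tau=\tau h^2+k^2/\tau .\qedhere
\end{align*}
\end{proof}

\begin{remark}
Formula \eqref{defb} was obtained as a partial Legendre transform of Burkholder's function \cite{Bur2}. Indeed, the substitution $z=ps-x$ gives
\[
b(x,y)=\sup_{z\ge-x}\Bigl\{yz-p^{1-p}\bigl(z-(p-1)x\bigr)(x+z)^{p-1}\Bigr\}.
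\]
Legendre transforms of Bellman functions were used for a different problem in \cite{INV}, and the formulation of convexity through a weight $\tau$ comes from \cite{DTV}. No result of these papers is needed here.
\end{remark}

\section{Proof of Theorem \ref{main}}

For $u\in C_0^\infty(\M)$ set
\[
Du=\bigl(X_1u,\dots,X_du,\sqrt{2|V|}\,u\bigr).
\]
Integration by parts gives
\begin{equation}\label{form}
\int_\M Du\cdot Dv\,d\mu=-2\int_\M (Lu)\,v\,d\mu .
\end{equation}
Essential self-adjointness means that $C_0^\infty(\M)$ is dense in $\Dom(L)$ for the graph norm. Hence $D$ extends to a continuous map from $\Dom(L)$ into $L^2_\mu(\M;\R^{d+1})$, and \eqref{form} persists. The extension is given by the same formula, with $X_iu$ taken in the weak sense.

Fix $f,g\in C_0^\infty(\M)$ and write $w_t=(P_tf,P_tg)$. The path $w_t$ stays in $\Dom(L)^2$, is of class $C^1$ in $L^2$, and solves $\partial_tw_t=Lw_t$.

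\begin{lemma}\label{flow}
Let $\Phi\ge0$ be smooth on $\R^2$, with bounded second derivatives and $\Phi(0)=0$. For $w=(u,v)\in\Dom(L)^2$ put
\[
H_\Phi(w)=\frac12\sum_{i=1}^d\Phi''(w)[X_iu,X_iv]+|V|\,w\cdot\nabla\Phi(w).
\]
Then for every $T>0$,
\begin{equation}\label{dissip}
\int_\M\Phi(w_T)\,d\mu+\int_0^T\!\!\int_\M H_\Phi(w_t)\,d\mu\,dt=\int_\M\Phi(f,g)\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The map $\nabla\Phi$ is Lipschitz and vanishes at $0$. So $w\mapsto\int\Phi(w)\,d\mu$ is of class $C^1$ on $L^2$, and the derivative of $\int\Phi(w_t)\,d\mu$ is $\int Lw_t\cdot\nabla\Phi(w_t)\,d\mu$. It therefore suffices to show that
\begin{equation}\label{ibp}
\int_\M Lw\cdot\nabla\Phi(w)\,d\mu=-\int_\M H_\Phi(w)\,d\mu,\qquad w\in\Dom(L)^2 .
\end{equation}
For $w\in C_0^\infty(\M)^2$ this is \eqref{form} together with the chain rule. In general, take $w_n\in C_0^\infty(\M)^2$ converging to $w$ in the graph norm and almost everywhere. Then $Lw_n$, $X_iw_n$ and $|V|^{1/2}w_n$ converge in $L^2$. So do $\nabla\Phi(w_n)$ and $|V|^{1/2}\nabla\Phi(w_n)$, by the Lipschitz property. Also $\Phi''(w_n)\to\Phi''(w)$ boundedly and almost everywhere. Thus both sides of \eqref{ibp} pass to the limit.
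\end{proof}

Combining the two lemmas gives a bilinear estimate of the type studied in \cite{NazVol,DraVol}.

\begin{proposition}\label{bilinear}
For $1<p<\infty$ and $f,g\in C_0^\infty(\M)$,
\[
\int_0^\infty\!\!\int_\M|DP_tf|\,|DP_tg|\,d\mu\,dt\le(p^*-1)\|f\|_p\|g\|_q .
\]
\end{proposition}

\begin{proof}
By symmetry and homogeneity we may assume that $p\ge2$ and $\|f\|_p=\|g\|_q=1$.

First, $w_t$ is bounded. Take $K>\max\{\|f\|_\infty,\|g\|_\infty\}$ and a smooth convex $\phi\ge0$, with $\phi''$ bounded, that vanishes exactly on $[-K,K]$. For $\Phi(u,v)=\phi(u)+\phi(v)$ we have $H_\Phi\ge0$ and $\Phi(f,g)=0$. So \eqref{dissip} shows that, for every $t$, $w_t\in[-K,K]^2$ almost everywhere.

Now let $\Phi$ be the function $B$ of Lemma \ref{bellman}, multiplied by a smooth non-negative cutoff with compact support that equals $1$ near this square. By \eqref{first} and \eqref{second},
\[
H_\Phi(w_t)\ge\frac12\Bigl(\tau|DP_tf|^2+\frac1\tau|DP_tg|^2\Bigr)\ge|DP_tf|\,|DP_tg| .
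\]
The function $B(f,g)$ vanishes off the compact set $S=\operatorname{supp}f\cup\operatorname{supp}g$. Hence \eqref{dissip} and \eqref{size} yield
\[
\int_0^T\!\!\int_\M|DP_tf|\,|DP_tg|\,d\mu\,dt\le(p-1)\int_S\Bigl(\tfrac1p(f^2+\e^2)^{p/2}+\tfrac1q(g^2+\e^2)^{q/2}\Bigr)d\mu .
\]
As $\e\to0$ the right-hand side tends to $p-1$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{bound}]
The integrand in \eqref{weak}, summed over $i$ and $j$, is at most $\|A\|\,|DP_tf|\,|DP_tg|$ in absolute value. By Proposition \ref{bilinear},
\[
\Bigl|\int_\M(\SA f)\,g\,d\mu\Bigr|\le(p^*-1)\|A\|\,\|f\|_p\|g\|_q .
\]
Since $C_0^\infty(\M)$ is dense in $L^p_\mu$ and in $L^q_\mu$, \eqref{bound} follows by duality.
\end{proof}

\subsection{Sharpness of the constant}

In \cite{BanBau} sharpness is quoted from the literature on second order Riesz transforms, notably the work of Geiss, Montgomery-Smith and Saksman \cite{GMS}. To keep this note self-contained we prove it. The first step is Bourgain's transference \cite{Bou}, used as in \cite{GMS}. The second is a version of Burkholder's example \cite{Bur}.

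All tori carry normalized Lebesgue measure, and $e_\xi(\theta)=e^{i\xi\cdot\theta}$. Take $\M=\T^2$, $X_i=\partial/\partial\theta_i$, $V\equiv0$ and $A=\operatorname{diag}(-1,1)$. Then $\|A\|=1$, $\SA1=0$ and
\[
\SA e_\xi=\frac{\xi_2^2-\xi_1^2}{|\xi|^2}\,e_\xi,\qquad \xi\in\mathbb Z^2\setminus\{0\}.
\]
Let $C$ be the norm of $\SA$ on $L^p(\T^2)$. We must show that $C\ge p^*-1$.

\medskip\noindent\emph{Step 1: transference.} On $\T^n$, let $E_k$ denote integration in the last $n-k$ variables, and put
\[
\calT=\sum_{k=1}^n(-1)^k(E_k-E_{k-1}).
\]
Thus $\calT1=0$, and $\calT e_m=(-1)^ke_m$ when $m_k$ is the last non-zero coordinate of $m$. We claim that
\begin{equation}\label{transfer}
\|\calT F\|_p\le C\|F\|_p,\qquad F\in L^p(\T^n).
\end{equation}
For a function $F$ on $\T^n$ and a positive integer $N$, set
\[
F_N(\theta_1,\theta_2)=F(N\theta_1,N^2\theta_2,N^3\theta_1,N^4\theta_2,\dots).
\]
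With $m\neq0$ and $k$ as above, $(e_m)_N=e_\xi$, where, as $N\to\infty$, $N^{-k}\xi$ tends to $(m_k,0)$ if $k$ is odd and to $(0,m_k)$ if $k$ is even.

This has two consequences. First, $\xi\ne0$ for large $N$. So $\int G_N\to\int G$ for every character $G$, and then for every continuous $G$ by uniform approximation. Second, $\SA F_N-(\calT F)_N\to0$ uniformly for every trigonometric polynomial $F$. For real such $F$, we let $N\to\infty$ in $\|\SA F_N\|_p\le C\|F_N\|_p$, using $G=|F|^p$ and $G=|\calT F|^p$, and obtain \eqref{transfer}. The general case follows by density, since each $E_k$ is bounded on $L^p$.

\medskip\noindent\emph{Step 2: the example.} Fix $z>1$ and an arc $J\subset\T$ of measure $r=z^{-p}$. Let $I_0=1$ and $I_k=\mathbf 1_J(\theta_1)\cdots\mathbf 1_J(\theta_k)$. For $\zeta=\pm z$ put
\[
F^\zeta=\sum_{k=1}^n\zeta^k(I_k-rI_{k-1}).
\]
The $k$-th term depends only on $\theta_1,\dots,\theta_k$ and has mean zero in $\theta_k$. Hence $\calT F^\zeta=F^{-\zeta}$. Comparing the coefficients of each $I_k$, we see that
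\[
(\zeta-1)F^\zeta=(1-r\zeta)\sum_{k=1}^n\zeta^k(I_{k-1}-I_k)+(1-r)(\zeta^{n+1}I_n-\zeta).
\]
The functions $I_{k-1}-I_k$ are indicators of disjoint sets of measure $(1-r)r^{k-1}$. So the sum on the right has $L^p$ norm $(n(1-r)/r)^{1/p}$, while the last term has norm at most $2z$. Therefore
\[
\lim_{n\to\infty}\frac{\|F^{z}\|_p}{\|F^{-z}\|_p}=\frac{1-z^{1-p}}{z-1}\cdot\frac{z+1}{1+z^{1-p}},
\]
and this tends to $p-1$ as $z\downarrow1$. Applying \eqref{transfer} to $F^{-z}$ and to $F^{z}$ gives
\[
C\ge\max\Bigl\{p-1,\frac1{p-1}\Bigr\}=p^*-1 .
\]
The proof of Theorem \ref{main} is complete. \qed

\section{An application: multipliers of Laplace transform type}

The last component of $D$ played no part in \eqref{bound}. It becomes useful for the operators
\[
T_af=\int_0^\infty a(t)\,LP_{2t}f\,dt,\qquad a\in L^\infty([0,\infty);\R).
\]
Their estimate in \cite[Proposition 4.1]{BanBau} contains a term that depends on the size of $V$. Proposition \ref{bilinear} removes it.

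\begin{corollary}
For every potential $V\le0$ and every $1<p<\infty$,
\[
\|T_af\|_p\le\tfrac12(p^*-1)\,\|a\|_\infty\|f\|_p .
\]
\end{corollary}

\begin{proof}
For $f,g\in C_0^\infty(\M)$, the symmetry of $P_t$ and \eqref{form} give
\[
\int_\M(T_af)\,g\,d\mu=-\frac12\int_0^\infty a(t)\int_\M DP_tf\cdot DP_tg\,d\mu\,dt .
\]
Now apply Proposition \ref{bilinear} and duality.
\end{proof}

\end{document}
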